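\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tO}{\tilde O}
\newcommand{\TG}{\mathcal{T}^*}
\newcommand{\MF}{\textsf{Max-Flow}}
\newcommand{\Split}{\textsc{Split}}
\DeclareMathOperator{\vol}{vol}

\title{Cut-Equivalent Trees in Unit-Capacity Graphs,\\ One Matching at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cut-equivalent (Gomory-Hu) tree stores a minimum cut for every pair of nodes of an undirected graph. Abboud, Krauthgamer, and Trabelsi showed that for $m$ unit-capacity edges and any parameter $d$, it can be built in time $\tO(md)$ plus $m/d$ \MF\ computations of total value at most $2m$. Their proof rests on an intricate randomized tree-packing algorithm. Later and faster algorithms go through single-source minimum cuts.

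We give a short deterministic proof that uses neither. Its starting point is that it suffices to compute minimum cuts for a large \emph{matching} of nodes, and that the algorithm may choose this matching. Pairs that are adjacent on suitable tours of the graph can then be handled together by a plain divide-and-conquer. Apart from shortest paths and minimum spanning trees, the only results we import are the correctness of the Gomory-Hu algorithm and the classical $O(m^{3/2})$ bound for unit-capacity flow.
\end{abstract}

\section{Introduction}

Let $G$ be an undirected graph with $n$ nodes and $m$ edges. A \emph{cut-equivalent tree} of $G$ is a capacitated tree on the same nodes such that, for all $s\neq t$, each minimum $st$-cut of the tree is a minimum $st$-cut of $G$ and has the same value. Gomory and Hu~\cite{GH61} constructed one from $n-1$ calls to \MF. For unit capacities, Abboud, Krauthgamer, and Trabelsi~\cite{AKT21} were the first to go below time $mn$. The main theorem of their paper, restated below as Theorem~\ref{thm:main}, gives time $m^{3/2+o(1)}$ when \MF\ takes almost-linear time. This note concerns the following question.
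\begin{quotation}
\emph{How much machinery does that theorem need?}
\end{quotation}

The argument in~\cite{AKT21} is brief because it calls the partial-tree algorithm of Bhalgat, Hariharan, Kavitha, and Panigrahi~\cite{BHKP07}. That algorithm finds all the small cuts, and it carries the difficulty. It is randomized, and it extends a line of exact tree-packing algorithms~\cite{Gab95,CH03,HKP07}.

The theorem also follows from later work that reduces the problem to single-source minimum cuts. Abboud et al.~\cite{AKL22} solve the latter by a Monte Carlo algorithm that combines guide trees, isolating cuts, and a cut-threshold procedure; see also~\cite{ALPS23,AKL25}. Most recently, Probst Gutenberg and Yuan~\cite{PY26} gave a deterministic reduction to polylogarithmically many flows.\footnote{A randomized reduction with this overhead for unweighted graphs was announced in~\cite{KPYY25}, whose full text we could not obtain. The later paper~\cite{PY26}, by two of its authors, describes its own reduction as the first near-optimal one, and we take it as the state of the art.} It uses a terminal-strong decomposition and vertex sparsifiers to build guide trees, a single-source algorithm, and further procedures to find a balanced pivot and to extract disjoint cuts.

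\subsection{The Challenge of Unbalanced Cuts}

A Gomory-Hu step may detach just one node, so a fast algorithm has to perform many steps at once. Single-source algorithms do so by separating one pivot from all other nodes. They must then find a good pivot, and must handle nodes that are far from it.

We instead take many disjoint pairs and separate each pair by its own minimum cut. Every remaining part misses a node of every pair, so all parts shrink, however unbalanced the cuts are. Any large matching will do, and we choose one that is easy to solve.

Put the pairs in a list and cut the list in half. Consider the minimum cut of a pair in the first half. If it keeps the second half together, then we can contract everything on that half's side of a minimum cut between the two halves. If it does not, then the list changes sides within the second half, and discarding that half removes a change. When the list changes sides only $O(1)$ times, trying both possibilities costs a polylogarithmic factor. It remains to find such pairs and lists, and we take them from a greedy packing of tours.

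\subsection{Our Results}

Let $T(m,n,F)$ bound the time to find a minimum $st$-cut of value $F$ in a unit-capacity graph with at most $m$ edges and $n$ nodes. Parallel edges are allowed, and $T(m,n,F)=\Omega(m)$ since the input has to be read. The notation $\tO$ hides factors polylogarithmic in $m$.

\begin{theorem}[{\cite[Theorem 1.2]{AKT21}}, here with a deterministic reduction]\label{thm:main}
For every $1\le d\le n$, a cut-equivalent tree of an undirected unit-capacity graph can be constructed in time $\tO(md+\Phi(m,n,d))$, where
\[
\Phi(m,n,d)=\max\Big\{\sum_{i=1}^{m/d}T(m,n,F_i)\ :\ F_i\ge0,\ \sum_{i=1}^{m/d}F_i\le 2m\Big\}.
\]
Outside its calls to the given \MF\ algorithm, the construction is deterministic.
\end{theorem}

The contribution is the proof. The bound of~\cite{PY26} is stronger, and our logarithmic factors are large. We find the cuts of value $O(d)$ in time $\tO(md+m^{3/2})$, rather than the $\tO(md)$ of~\cite{BHKP07}. The extra term is always absorbed by the bound in the theorem.

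Several ideas are borrowed, although we prove them all in the form we need. Treating small and large cuts separately, and bounding the total capacity of the tree, are from~\cite{AKT21}. Packing Steiner trees with Mehlhorn's algorithm~\cite{Meh88}, and recursing on the number of crossings, are from~\cite{AKL22}, following Karger~\cite{Kar00}. Running such a recursion on a linear order, and the multiplicative weights on products of dyadic intervals in Lemma~\ref{lem:select}, are from~\cite{PY26}, which is the closest work. Matchings with few crossings go back to Chazelle and Welzl~\cite{CW89}. Breaking ties by perturbation and hashing modulo primes are standard.

Two steps are new to our knowledge. The reduction to a matching removes single-source cuts, pivots, and isolating cuts. Taking the dyadic intervals from all the packed tours at once removes the decomposition and the sparsifiers of~\cite{PY26}.

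\paragraph{Roadmap.} Section~\ref{sec:alg} derives Theorem~\ref{thm:main} from one lemma about matchings, and Section~\ref{sec:matching} proves that lemma. Section~\ref{sec:open} lists open problems.

\section{Algorithm for a Cut-Equivalent Tree}\label{sec:alg}

Let $G=(V,E)$ have nodes $V=\{1,\dots,n\}$ and $m\ge2$ edges. We assume that $G$ is connected; otherwise, treat each component separately and join the trees by edges of capacity $0$. The \emph{value} $\delta(X)$ of a cut with side $X$ is its number of edges. Two nodes are \emph{$k$-connected} if every cut separating them has value at least $k$. This relation is transitive.

A \emph{contraction} $H$ of $G$ is obtained by merging disjoint sets of nodes, deleting loops, and keeping parallel edges. We write $m_H$ for its number of edges, and regard its cuts as cuts of $G$. Dinic's algorithm finds a maximum flow in $H$ in time $O(m_H^{3/2})$~\cite{ET75}.

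\paragraph{The Gomory-Hu algorithm.}
The algorithm maintains a tree whose vertices, called \emph{super-nodes}, partition $V$. It starts from the single super-node $V$. The \emph{auxiliary graph} $G_U$ of a super-node $U$ is the contraction that merges each component left by deleting $U$ from the tree. A step picks distinct $s,t\in U$ and a minimum $st$-cut of $G_U$. It splits $U$ along this cut, joins the two parts by an edge whose capacity is the value of the cut, and attaches each former neighbor to the part on its side. For any nonnegative capacities and any such choices, the tree is cut-equivalent once all super-nodes are singletons~\cite{GH61}.

In a rooted cut-equivalent tree of $G$, the edge above $v$ has capacity at most $\deg_G(v)$. Hence
\begin{equation}\label{eq:total}
\text{the capacities of a cut-equivalent tree of $G$ sum to at most $2m$.}
\end{equation}

\paragraph{Canonical cuts.}
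We break ties so that cuts computed separately fit into one tree. Give node $i$ the weight $w(i)=2^{n+1}+2^i$, and define the \emph{cost} of a cut by
\[
c(X)=\delta(X)+w(X)\,w(V\setminus X)/w(V)^2 .
\]
This is the cut function of $G$ plus a weighted complete graph, so it is submodular. The weights serve only the analysis. The algorithm stores the \emph{tag} $(|X|,\max X)$ of each merged set $X\subseteq V$. The \emph{rank} of a cut is its value followed by the smaller of the tags of its two sides. Tags and ranks are compared lexicographically.

\begin{lemma}\label{lem:canon}
Let $S,S'$ be disjoint nonempty node sets in a contraction $H$. Among the cuts of $H$ separating $S$ from $S'$, a single cut is the unique minimizer of both cost and rank. This \emph{canonical} cut has minimum value and can be found in time $O(m_H^{3/2})$.
\end{lemma}
\begin{proof}
The second term of $c$ is below $1$, so only cuts of minimum value matter. Among these there is an inclusion-minimal $S$-side $Z$ and an inclusion-minimal $S'$-side $Z'$. They are disjoint, and both are found by searching the residual graph of a maximum flow. Say $Z$ has the smaller tag. For nested or disjoint sets, tags and weights are ordered alike. Every side of a minimum cut contains $Z$ or $Z'$, so every such side other than $Z$ has a larger tag and a larger weight than $Z$. Finally, $w(X)w(V\setminus X)$ increases with the weight of the lighter side. Thus $Z$ gives the required cut.
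\end{proof}

\paragraph{Partial trees.}
Let $\TG$ be a cut-equivalent tree for the cost function $c$. By uniqueness, the canonical cuts between pairs of nodes of $G$ are exactly the cuts given by the edges of $\TG$. Our algorithm discovers some of these edges. It stores each \emph{known} edge as the list of edges of $G$ in its cut, together with the tags of the two sides.

Contracting the unknown edges of $\TG$ gives a \emph{partial tree}. This is a state of the Gomory-Hu algorithm on $G$: for each known edge $st$ in turn, pick $s,t$ and the cut of that edge. If $a,b$ lie in one super-node $U$, then their canonical cut is given by an edge of $\TG$ inside $U$. It splits no merged set of $G_U$, so it is also their canonical cut in $G_U$.

\begin{lemma}\label{lem:build}
The auxiliary graphs of a partial tree have at most $3m$ edges in total. Given the known edges, the tree and all these graphs can be built in time $\tO(m)$.
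\end{lemma}
\begin{proof}
An edge $xy$ of $G$ appears in $G_U$ exactly when $U$ is on the tree path from the super-node of $x$ to that of $y$. The length of this path is the number of known cuts containing $xy$. By~\eqref{eq:total}, these lengths sum to at most $2m$.

Represent each known cut by its side that avoids node $n$. These sides are pairwise nested or disjoint, so their tags identify them. Walk around a spanning tree of $G$, starting at $n$, and keep the sides containing the current node in a search tree ordered by tag. Traversing an edge toggles the cuts that contain it, for $O(m)$ updates overall. At each node, the smallest side present identifies its super-node, and the next smallest identifies the parent of that super-node. (No side means the root.) Now insert each edge of $G$ into the auxiliary graphs along its tree path.
\end{proof}

The following lemma is proved in Section~\ref{sec:matching}. Here $Q=\Theta(\log^3 m)$ is an integer fixed in that section.

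\begin{lemma}[Matching Lemma]\label{lem:matching}
Let $H$ be a contraction, and let $A$ be a set of at least two nodes that are pairwise $k$-connected in $H$, for an integer $k\ge1$. In deterministic time $\tO(m_H(k+\sqrt m))$, one can choose at least $|A|/(2Q)$ disjoint pairs from $A$ and, for each pair, either report correctly that it is $2k$-connected in $H$ or return its canonical cut, of value less than $2k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first stage has a phase for each $k=1,2,4,\dots$ with $k\le 2d$. Before phase $k$, the known edges are those of value less than $k$, so the nodes of each super-node are pairwise $k$-connected.

The phase begins with all nodes \emph{active} and proceeds in rounds. In a round, apply Lemma~\ref{lem:matching} to $G_U$ and the active nodes of $U$, for every super-node $U$ with at least two active nodes. Deactivate one node of each $2k$-connected pair. Add the cuts of the other pairs to the known edges, discard repetitions by their tags, and rebuild using Lemma~\ref{lem:build}.

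Each new super-node contains at most one active node of each pair. Its number of active nodes is therefore at most $1-1/(2Q)$ times that of the super-node it came from. After $O(Q\log n)$ rounds, no super-node has two active nodes, and the phase ends. By transitivity, every node is $2k$-connected to an active node. The two lie in the same super-node, because all known cuts have value less than $2k$. Thus the nodes of each super-node are pairwise $2k$-connected, and all edges of $\TG$ of value less than $2k$ are known, as the next phase requires.

By Lemmas~\ref{lem:build} and~\ref{lem:matching}, a round takes time $\tO(m(k+\sqrt m))$. The whole stage takes time $\tO(md+m^{3/2})$.

The second stage continues the Gomory-Hu algorithm from the partial tree, using the given \MF\ algorithm. Every node in a non-singleton super-node now has degree greater than $2d$, so fewer than $m/d$ steps remain. Their flow values are capacities of distinct edges of the final tree, and sum to at most $2m$ by~\eqref{eq:total}. Each step needs $O(m)$ further time, so this stage takes time $O(\Phi(m,n,d))$.

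Finally, if $d\ge\sqrt m$ then $m^{3/2}\le md$. Otherwise $\Phi(m,n,d)=\Omega(m\cdot m/d)=\Omega(m^{3/2})$.
\end{proof}

\section{Minimum Cuts for a Large Matching}\label{sec:matching}

\paragraph{Overview.}
A \emph{switch} of a set $X$ in a list of nodes is a pair of consecutive entries that $X$ separates. A \emph{tour} is a cyclic ordering of $A$, and its switches include the one between its last and first entries. We first solve a list of pairs whose cuts have few switches. We then construct $\tO(k)$ tours in which every cut of value less than $2k$ has few switches on average. From these we select a matching and polylogarithmically many tours, which together supply the lists.

\subsection{Solving a List of Pairs}

The procedure $\Split(H,P,q)$ takes a contraction $H$, a nonempty list $P$ of disjoint pairs of nodes, and an integer $q\ge0$. We also view $P$ as a list of nodes, with the two nodes of each pair adjacent.
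\begin{enumerate}
\item If $P$ has one pair, output its canonical cut in $H$ and return.
\item Divide the list of pairs into halves $P_1,P_2$. Compute the canonical cut $(M_1,M_2)$ between their node sets, with $P_i$ inside $M_i$.
\item For $i=1,2$, call $\Split(H_i,P_i,q)$, where $H_i$ is $H$ with $M_{3-i}$ merged into one node.
\item If $q>0$, also call $\Split(H,P_i,q-1)$ for $i=1,2$.
\end{enumerate}
Every cut that is output for a pair separates that pair.

\begin{lemma}\label{lem:split}
If the canonical cut in $H$ of a pair in $P$ has at most $q$ switches in $P$, then $\Split(H,P,q)$ outputs it for that pair. For constant $q$, the running time is $\tO(m_H\sqrt m)$.
\end{lemma}
\begin{proof}
We use induction on the number of pairs; one pair is immediate. Suppose the pair $a,b$ is in $P_1$. If its cut has a switch in $P_2$, then it has at most $q-1$ switches in $P_1$, and step~4 finds it. Otherwise, let $X$ be its side that avoids $P_2$. Then $X\cup M_1$ separates $P_1$ from $P_2$, so $c(X\cup M_1)\ge c(M_1)$. Submodularity gives $c(X\cap M_1)\le c(X)$. As $X\cap M_1$ separates $a$ from $b$, uniqueness forces $X\subseteq M_1$. Hence the cut survives in $H_1$, where it is still canonical, and step~3 finds it.

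For the running time, let $P$ have at most $2^h$ pairs, and let $\vol(P)$ be the total degree of its nodes. These degrees do not change in the recursion. Define the size of the call as $\sigma=m_H+h\vol(P)$, using $h-1$ for its children. The graphs $H_1,H_2$ have $m_H+\delta(M_1)\le m_H+\vol(P)$ edges together. So the sizes in step~3 sum to at most $\sigma$, and those in step~4 to at most $2\sigma$. By induction, the graphs in the entire recursion have at most $(2h+1)^{q+1}\sigma$ edges, because
\[
1+(2h-1)^{q+1}+2(2h-1)^q\le(2h+1)^{q+1}\qquad (h\ge1).
\]
With $h=O(\log n)$ this total is $\tO(m_H)$. By Lemma~\ref{lem:canon}, each call spends $O(\sqrt m)$ time per edge.
\end{proof}

\subsection{Packing Tours}

From now on, $H$, $A$, and $k$ are as in Lemma~\ref{lem:matching}. Each node of $A$ has degree at least $k$, so $k|A|\le2m_H$. Let $\Lambda=\lceil\log_2m\rceil$ and $N=k\Lambda$.

\begin{lemma}\label{lem:pack}
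In time $\tO(km_H)$ one can find $N$ tours in which every cut $X$ of $H$ has, on average, at most $8\delta(X)/k$ switches.
\end{lemma}
\begin{proof}
First consider positive edge lengths $\ell$ of total $W$. We find, in time $\tO(m_H)$, a connected subgraph $J$ that contains $A$ and has length at most $2W/k$. The construction is Mehlhorn's~\cite{Meh88}, and the analysis is the usual moat argument.

Run Dijkstra's algorithm from $A$ to obtain, for each node $x$, a nearest node $\nu(x)\in A$ and its distance $D(x)$. Each edge $e=xy$ gives a \emph{link} between $\nu(x)$ and $\nu(y)$, namely a walk of length $L_e=D(x)+\ell(e)+D(y)$. Note that $L_e/2\ge\max\{D(x),D(y)\}$. Let $J$ be the union of the walks in a minimum spanning tree of the links.

Let $\kappa(t)$ be the number of components that the links of length at most $2t$ form on $A$. The spanning tree has length $2\int_0^\infty(\kappa(t)-1)\,dt$. If $\kappa(t)\ge2$, then for each component $K$ the set $\{x:\nu(x)\in K,\ D(x)\le t\}$ splits $A$, so at least $k$ edges leave it. Such an edge $e=xy$, with $x$ inside, has $\nu(y)\notin K$ or $D(y)>t$. In both cases $D(x)\le t<L_e/2$. These sets are disjoint, so at least $k\kappa(t)$ incidences $(x,e)$ satisfy this inequality. The two incidences of $e=xy$ satisfy it on intervals of $t$ of total length $L_e-D(x)-D(y)=\ell(e)$. Integrating gives $k\int_0^\infty(\kappa(t)-1)\,dt\le W$, as needed.

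Now start with unit lengths and repeat the following $N$ times. Find $J$, list $A$ in the order of a depth-first search of $J$, and double the lengths of the edges of $J$. The total length ends at most at $m(1+2/k)^N\le 2^\Lambda e^{2\Lambda}\le2^{4\Lambda}$. Hence lengths have $O(\log m)$ bits, and each edge is in at most $4\Lambda$ of the subgraphs. A search walks along each edge of its tree twice, so $X$ has at most $8\Lambda\delta(X)$ switches in all the tours together.
\end{proof}

\subsection{Selecting Pairs and Tours}

Call a node set \emph{light} if it has at most $16$ switches on average over these $N$ tours. Sides of cuts of value less than $2k$ are light, and so are singletons. The next lemma is a deterministic substitute for sampling from the tours.

\begin{lemma}\label{lem:select}
For a suitable $Q=\Theta(\log^3m)$, one can find in time $\tO(km_H)$:
\begin{enumerate}
\item[(a)] a partner $s(a)\in A\setminus\{a\}$ for each $a\in A$, such that every light set separates $a$ from $s(a)$ for at most $Q$ nodes $a$;
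\item[(b)] $Q$ tours, such that every light set has at most $32$ switches in one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Write each of the $N$ tours as a list and halve it recursively. Call the resulting intervals \emph{blocks}. Two disjoint blocks of the same tour define a \emph{box}, consisting of the pairs with one node in each block. There are $B=m^{O(1)}$ boxes, and each pair lies in $O(N\log^2m)$ of them. A light set $X$ has at most $16$ switches in some tour. Thus $A\cap X$ and $A\setminus X$ are disjoint unions of $O(\log m)$ blocks of that tour, and the pairs separated by $X$ are partitioned into $O(\log^2m)$ boxes.

Both parts use the following process, with at most $|A|+Q$ steps. Each box $R$ has a weight $y_R$, initially $1$. A step offers $N$ options, each a list of pairs. For an option, let $x_R$ be its number of pairs in $R$, divided by $16$. Let $\mu_R$ be the average of $x_R$ over the options. Choose the option that minimizes
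\[
\sum_R\Big\lceil y_R\,\frac{1+x_R}{1+\mu_R}\Big\rceil ,
\]
and take the summands as the new weights. The average of this sum over the options is at most $\sum_Ry_R+B$. Hence all weights remain integers bounded by $(|A|+Q+1)B$.

Fix a light set $X$. Let $z_t$ be the number of pairs it separates in the option chosen at step $t$, and let $\bar z_t$ be the average of this number over the options. The final $y_R$ is at least the product of its factors $(1+x_R)/(1+\mu_R)$. Multiply over the boxes of $X$, and use $\prod_R(1+x_R)\ge1+\sum_Rx_R$ and $1+\mu_R\le e^{\mu_R}$. Taking logarithms,
\begin{equation}\label{eq:select}
\sum_t\ln\Big(1+\frac{z_t}{16}\Big)-\sum_t\frac{\bar z_t}{16}
\ \le\ O(\log^2m)\cdot\ln\big((|A|+Q+1)B\big)\ \le\ \frac Q{17}-1 ,
\end{equation}
where we fix $Q=C\Lambda^3$ for a large enough integer constant $C$.

For (a), use one step for each $a\in A$. Its $j$th option is the single pair formed by $a$ and its successor in tour $j$. Then $z_t\in\{0,1\}$ and $\sum_t\bar z_t\le16$. Since $\ln(17/16)\ge1/17$, inequality~\eqref{eq:select} gives $\sum_tz_t\le Q$.

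For (b), restart the process and use $Q$ steps. In each step, option $j$ lists all consecutive pairs of tour $j$, so $\bar z_t\le16$. By~\eqref{eq:select}, some step has $1+z_t/16\le e^{18/17}<3$, and thus $z_t<32$.

A box that contains no offered pair keeps its weight, so we store only the boxes touched so far. To compare options, it suffices to evaluate each on the boxes it touches, relative to the summands for $x_R=0$. The time is therefore $\tO(N)$ per offered pair. In all, $\tO(|A|N)$ pairs are offered, which gives time $\tO(|A|k^2)=\tO(km_H)$.
\end{proof}

\subsection{Proof of the Matching Lemma}

\paragraph{Detailed Algorithm.}
Apply Lemmas~\ref{lem:pack} and~\ref{lem:select}, and let $P$ be a maximal matching among the pairs $\{a,s(a)\}$. Number its pairs $1,2,\dots$, and designate a first node in each.

Go over each of the first $Q\lceil\log_2n\rceil$ primes $p$, each nonempty class of pairs whose numbers are congruent modulo $p$, and each of the $Q$ selected tours. List the pairs of the class in the order of their first nodes on the tour, and run \Split\ on $H$ and this list with $q=34$.

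For each pair, keep the cut of lowest rank that was output for it. Return this cut if its value is less than $2k$. Otherwise report that the pair is $2k$-connected.

\paragraph{Correctness.}
Singletons are light, so each node belongs to at most $Q$ of the $|A|$ pairs $\{a,s(a)\}$, counted with multiplicity. By maximality, each of these pairs meets one of the $2|P|$ matched nodes. Hence $|P|\ge|A|/(2Q)$.

If a pair is $2k$-connected, then every cut output for it has value at least $2k$, and the report is correct. So suppose the canonical cut $X$ of pair $i$ has value less than $2k$. Then $X$ is light, and it separates at most $Q-1$ other pairs $j$ of $P$. Each difference $|i-j|$ has at most $\log_2n$ prime divisors. Thus one of our primes divides none of these differences, and $X$ separates no other pair in the class of $i$ modulo that prime.

Take a selected tour in which $X$ has at most $32$ switches. The first nodes of the class form a subsequence of it, and so have at most $32$ switches as well. Inserting each second node after its partner adds no switch, except for at most two at pair $i$. By Lemma~\ref{lem:split}, this run outputs $X$ for pair $i$. By Lemma~\ref{lem:canon}, $X$ is the cut we keep.

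\paragraph{Running Time.}
Lemmas~\ref{lem:pack} and~\ref{lem:select} take time $\tO(km_H)$. The primes have polylogarithmic size, so there are $\tO(1)$ runs of \Split, each taking time $\tO(m_H\sqrt m)$. This proves Lemma~\ref{lem:matching}, and with it Theorem~\ref{thm:main}. \qed

\section{Open Problems}\label{sec:open}

\begin{itemize}
\item The term $km_H$ comes only from packing and selecting the tours. Can an equally short argument remove it? This would give an elementary route to the bound of~\cite{PY26} for unit capacities.
\item The exponent of our logarithmic factor grows with the number of switches. Is there a choice of matching that avoids this dependence?
\end{itemize}

\end{document}
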